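\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\vol{\operatorname{vol}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\e{\varepsilon}

\begin{document}
\title{\textbf{Monge--Amp\`ere Masses and Generalized Okounkov Bodies on Compact Complex Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Okounkov body of a big $(1,1)$-form, not necessarily closed, on an arbitrary compact complex manifold. We prove that its normalized volume lies between the infimum and the supremum of the Monge--Amp\`ere masses of the form. This extends the volume identity known for K\"ahler manifolds to all big forms satisfying the Guan--Li condition. On every compact complex surface the body is a polygon, and the identity holds for big pluriclosed forms. For Hermitian forms on manifolds with enough curves, projective manifolds among them, both bounds are optimal: as the flag varies, the volumes are dense in the whole interval of masses. On a certain fourfold they are unbounded.

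\medskip\noindent\textbf{Keywords.} Generalized Okounkov body, Hermitian metric, Monge--Amp\`ere mass, contact set, Zariski decomposition
\end{abstract}

\section{Introduction}

The construction of Okounkov \cite{Oko}, developed by Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}, expresses the volume of a big line bundle as the volume of a convex body. Deng \cite{Den} replaced sections by positive currents and obtained a body $\Delta(\alpha)$ for a big class $\alpha$ on a compact K\"ahler manifold. For surfaces he showed that it is a polygon and that
\begin{equation}\label{identity}
n!\,\vol_{\R^n}(\Delta(\alpha))=\vol(\alpha).
\end{equation}
He conjectured \eqref{identity} in every dimension. Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite{DRWXZ} proved it, and asked for a theory on general compact complex manifolds. The other subject of \cite{Den}, the transcendental Morse inequality, has been settled on K\"ahler manifolds by Tosatti \cite{Tos}.

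A manifold with a closed big form is bimeromorphic to a K\"ahler manifold \cite{DP}. To have big forms on every manifold we therefore drop closedness. Let $X$ be a connected compact complex manifold of dimension $n$ with a Hermitian form $\omega$. A smooth real $(1,1)$-form $\theta$ is \emph{big} if $\theta+dd^c\psi\geq c\,\omega$ for some quasi-plurisubharmonic $\psi$ and some $c>0$. A \emph{flag} is a chain
$$Y_\bullet:\quad Y_0\supset Y_1\supset\dots\supset Y_n$$
of connected compact submanifolds, with $Y_i$ of codimension $i$, where $Y_0$ is $X$ or is obtained from $X$ by blow-ups with smooth centres. Flags always exist: blow up a point. Following Deng, successive Lelong numbers along the flag define a vector $\nu(\psi)\in\R^n$, and we put
$$\Delta(\theta)=\Delta_{Y_\bullet}(\theta)=\overline{\{\nu(\psi)\mid \psi\text{ is $\theta$-psh on $Y_0$ with analytic singularities}\}}.$$

If $d\theta\ne0$, the mass $\int(\theta+dd^cu)^n$ of a $\theta$-psh function with minimal singularities may depend on $u$. Let $v_-(\theta)$ and $v_+(\theta)$ be its infimum and supremum. Such lower and upper volumes were introduced by Guedj--Lu \cite{GL} and Boucksom--Guedj--Lu \cite{BGL}.

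\begin{thm}\label{main}
Let $\theta$ be a big form on any connected compact complex manifold of dimension $n$. For every flag, $\Delta(\theta)$ is a compact convex set with nonempty interior, and
$$v_-(\theta)\ \leq\ n!\,\vol_{\R^n}(\Delta(\theta))\ \leq\ v_+(\theta).$$
\end{thm}

\begin{cor}\label{guanli}
Suppose moreover that $\theta$ satisfies the condition of Guan--Li \cite{GuLi},
\begin{equation}\label{GL}
dd^c\theta=0,\qquad d\theta\wedge d^c\theta=0.
\end{equation}
Then $v_-(\theta)=v_+(\theta)=:\vol(\theta)$, and $n!\,\vol_{\R^n}(\Delta(\theta))=\vol(\theta)$ for every flag.
\end{cor}

For a Hermitian form satisfying \eqref{GL}, $\vol(\theta)=\int_X\theta^n$. For a closed form on a K\"ahler manifold, $\vol(\theta)$ is Boucksom's volume \cite{BEGZ}, so we obtain a new proof of the volume identity of \cite{DRWXZ}. Every compact complex surface has Hermitian forms satisfying \eqref{GL}, by \cite{Gau}. On surfaces Deng's description of the body also extends.

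\begin{thm}\label{surface}
Let $\theta$ be a big form on any compact complex surface $X$, with a flag $X\supset C\supset\{x\}$. Then $\Delta(\theta)$ is a polygon with at most $2\rho(X)+4$ vertices, where $\rho(X)$ is the Picard number. If $dd^c\theta=0$, its area is $\frac12\vol(\theta)$.
\end{thm}

One may ask whether \eqref{GL} can be removed by finding a better notion of volume. It cannot. Say that $X$ \emph{has enough curves} if, for every $N$, the $N$-tuples lying on a smooth connected compact curve are dense in $X^N$. Projective manifolds have enough curves by Bertini's theorem.

\begin{thm}\label{range}
Let $X$ have enough curves and let $\theta$ be a Hermitian form. As $Y_\bullet$ ranges over all flags, the numbers $n!\,\vol_{\R^n}(\Delta_{Y_\bullet}(\theta))$ are dense in $[v_-(\theta),v_+(\theta)]$.
\end{thm}

\begin{cor}\label{sharp}
{\rm(i)} In the situation of Theorem \ref{range}, the volume of $\Delta(\theta)$ is independent of the flag if and only if \eqref{GL} holds.

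{\rm(ii)} There is a compact complex fourfold on which every Hermitian form has Okounkov bodies of arbitrarily large volume.
\end{cor}

The main point of Theorem \ref{main} is the lower bound. As in \cite{Den,DRWXZ}, we slice the body along its first coordinate. The proof in \cite{DRWXZ} then uses Witt Nystr\"om's formula for the derivative of the volume along a divisor \cite{WN2}, which is a K\"ahler result. We replace it by a one-sided differential inequality for an infimum of integrals over contact sets, which needs no conservation of mass. Envelopes of a truncated logarithm were used in a related way in \cite{WN1}. For Theorem \ref{range}, we place almost all the mass in finitely many poles and move it to one point along a curve.

Two questions are not settled here. We do not know whether Theorem \ref{range} holds without curves. We also do not prove \eqref{identity} for closed pseudo-effective classes on manifolds that are not bimeromorphic to K\"ahler manifolds.

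\section{Technical preliminaries}

\subsection{Functions with analytic singularities}
We normalize $dd^c\log|f|=[f=0]$. A quasi-psh function $\psi\not\equiv-\infty$ is $\theta$-psh if $\theta+dd^c\psi\geq0$. On a compact manifold, the $\theta$-psh functions with supremum $0$ form a compact subset of $L^1$. Lelong numbers are upper semicontinuous under $L^1_{\rm loc}$ convergence. If $\psi_j\to\psi$ and $x_j\to x$, then $\limsup\psi_j(x_j)\leq\psi(x)$ (Hartogs' lemma). We write $\nu(\psi,E)$ for the generic Lelong number along a prime divisor $E$.

A quasi-psh function $\varphi$ has \emph{analytic singularities} if locally $\varphi=c\log|f|+O(1)$, with $c\in\mathbb Q_{>0}$ and $f$ a tuple of holomorphic functions. For quasi-psh $\psi$, the condition $\psi\leq\varphi+O(1)$ is then equivalent to finitely many inequalities $\nu(\psi,E)\geq\nu(\varphi,E)$ on a log resolution. In particular it passes to $L^1$ limits of $\theta$-psh functions.

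\begin{defin}
A function $\varphi$ with analytic singularities is \emph{tame} if it is smooth outside its poles and its derivatives of orders $1,2,3$ are $O(e^{-N\varphi})$ for some $N$.
\end{defin}

Positive rational combinations of tame functions are tame. So is a restriction to a submanifold, unless it is identically $-\infty$.

\subsection{Regularization}
\begin{thm}[{\cite[\S3]{Dem}, see also \cite[Theorem 3.2]{DP}}]\label{reg}
Let $\theta$ be a smooth real $(1,1)$-form on a compact Hermitian manifold, let $V$ be $\theta$-psh, and let $\e>0$. For large $k$ there is a tame $(\theta+\e\omega)$-psh function $\varphi_k\geq V-O(1)$ with the singularities of $\frac1k\log|\mathcal I(kV)|$, where $\mathcal I(kV)=\{f\mid |f|^2e^{-2kV}\in L^1_{\rm loc}\}$.
\end{thm}

Tameness is visible in the construction: a power of $e^{\varphi_k}$ is a finite sum of local Bergman kernels times smooth cut-off factors, and so is smooth. A change of variables in the $L^2$ condition gives
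\begin{equation}\label{lelong}
\nu(\varphi_k,E)\geq\nu(V,E)-C_E/k
\end{equation}
for every prime divisor $E$ on a modification.

\subsection{Monge--Amp\`ere masses}
Let $\theta$ be big. By Theorem \ref{reg} there is $\psi_0$ with analytic singularities and $\theta+dd^c\psi_0\geq c_0\omega$, where $c_0>0$. Put $\Omega=\{\psi_0>-\infty\}$. A $\theta$-psh function $u$ has \emph{minimal singularities} if $\psi\leq u+O(1)$ for every $\theta$-psh $\psi$. It is then locally bounded on $\Omega$, and its \emph{mass} is the Bedford--Taylor integral $\int_\Omega(\theta+dd^cu)^n$.

These measures do not charge analytic sets, so the mass does not depend on $\psi_0$. Pull-back by a blow-up preserves bigness and is a bijection on $\theta$-psh functions. Hence it preserves $v_\pm(\theta)$.

\begin{lem}\label{conserve}
If $\theta$ is big and satisfies \eqref{GL}, then $v_-(\theta)=v_+(\theta)$.
\end{lem}
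\begin{proof}
Condition \eqref{GL} gives $dd^c\theta^k=0$ for all $k$. If two locally bounded $\theta$-psh functions $u,w$ on $\Omega$ agree outside a compact set, then $(dd^cu)^k-(dd^cw)^k$ is $dd^c$ of a compactly supported current. So $u$ and $w$ have equal mass.

Let $u,v$ have minimal singularities. Choose $\delta>0$ such that $(1+\delta)\psi_0$ is $\theta$-psh, and put $v_\e=(1-\e)v+\e(1+\delta)\psi_0$. Then $v_\e-u\to-\infty$ at $\partial\Omega$. Taking $w=\max(u,v_\e+K)$ gives
$$\int_\Omega(\theta+dd^cu)^n\geq(1-\e)^n\int_{\{v_\e+K>u\}}(\theta+dd^cv)^n.$$
Let $K\to\infty$ and $\e\to0$, then exchange $u$ and $v$.
\end{proof}

\subsection{Contact sets}
Let $Y$ be a connected compact complex manifold of dimension $m$. Let $\theta$ be any smooth real $(1,1)$-form on $Y$, and let $\sigma$ have analytic singularities.

\begin{defin}
For $f\in C^\infty(Y,\R)$, the \emph{contact set} $D(f)$ consists of the points $x$ for which there is a $\theta$-psh function $\psi\leq\sigma+O(1)$ with $\psi\leq f$ and $\psi(x)=f(x)$. The \emph{contact volume} is
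$$\lambda(\theta,\sigma)=\inf_f\int_{D(f)}(\theta+dd^cf)^m.$$
When $Y$ is a point, $\lambda=1$.
\end{defin}

The set $D(f)$ is closed by compactness and Hartogs' lemma. On it $\theta+dd^cf\geq0$, by the sub-mean value inequality.

\begin{lem}\label{envelope}
If $\theta$ is big, then $v_-(\theta)\leq\lambda(\theta,0)$.
\end{lem}
\begin{proof}
The largest $\theta$-psh function $P\leq f$ has minimal singularities, and $\{P=f\}=D(f)$. We use two standard local facts, for which see \cite[\S\S1--2]{GL}. They apply to any smooth form, since adding a local potential makes it Hermitian. First, by balayage, $(\theta+dd^cP)^m=0$ on $\Omega\cap\{P<f\}$. Second, if $u\leq v$ are locally bounded and $\gamma$-psh, then $(\gamma+dd^cu)^m\leq(\gamma+dd^cv)^m$ on $\{u=v\}$.

Apply the second fact near $D(f)\cap\Omega$ to $P\leq f$ and $\gamma=\theta+\e\omega$, and let $\e\to0$. The mass of $P$ is then at most $\int_{D(f)}(\theta+dd^cf)^m$.
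\end{proof}

\section{Contact volumes along a hypersurface}\label{hyp}

In this section $Z\subset Y$ is a smooth connected hypersurface with defining section $s$. Choose a metric on $\mathcal O(Z)$ with $\ell:=\log|s|\leq0$, and write $dd^c\ell=[Z]-\eta$. Fix a smooth convex function $\chi$ with $\chi(u)=0$ for $u\leq-1$ and $\chi(u)=u$ for $u\geq1$.

\subsection{Extension with prescribed singularities}
The following lemma is a variant of the extension theorems of \cite{CT,DRWXZ}. It allows a non-closed form and a singular background.

\begin{lem}\label{extension}
Let $\gamma$ be a smooth real $(1,1)$-form and $\varphi$ a tame $\gamma$-psh function with $\varphi|_Z\not\equiv-\infty$. Let $g$ be a tame $\gamma|_Z$-psh function with $g\leq(1+\kappa)\varphi|_Z+O(1)$ for some $\kappa>0$. For every $\e>0$ there is a tame $(\gamma+\e\omega)$-psh function $\Psi\leq\varphi+O(1)$ with $\Psi|_Z=g$.
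\end{lem}
\begin{proof}
We may assume that $\varphi\leq0$, that $g\leq(1+\kappa)\varphi|_Z$, and that $1/\kappa$ is an integer. Put $k=g-\varphi|_Z$, with $k=-\infty$ at the poles of $g$. Then
$$g\leq k\leq\tfrac{\kappa}{1+\kappa}\,g,\qquad k\leq\kappa\,\varphi|_Z.$$
Let $r$ be the projection of a smooth tubular neighbourhood onto $Z$, and put $q=e^{k\circ r}$. For a small rational $\delta>0$ and a large $K$, set
$$b=\delta\ell+K,\qquad \mathcal R=\{k\circ r>b-3\}.$$
On $\mathcal R$ we have $|s|\leq e^{(3-K)/\delta}q^{1/\delta}$.

\emph{Positivity.} Locally $\varphi=c\log|f|+O(1)$ with $f$ Lipschitz. So for small $\delta$ and large $K$ we have $\varphi\geq\kappa^{-1}\log q-O(1)$ on the normal segment from $r(x)$ to any $x\in\mathcal R$. By tameness, the derivatives of $\varphi$ and $k\circ r$ of orders $1,2,3$ are $O(q^{-N})$ on these segments, with $N$ and the constant independent of $\delta,K$. Put
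$$H=k\circ r+A|s|^2q^{-2N}.$$
At a point of $Z\cap\mathcal R$, the form $\gamma+dd^c(\varphi+k\circ r)$ has norm $O(q^{-N})$ and is semipositive on $TZ$. The last term of $H$ adds $Aq^{-2N}dd^c|s|^2$, which is semipositive with kernel $TZ$. For large $A$, the Cauchy--Schwarz inequality therefore gives $\gamma+dd^c(\varphi+H)\geq-\frac\e2\omega$ there.

The third derivatives of $\varphi+H$ on the segments are at most $C_Aq^{-5N}$. If $\delta\leq1/(5N)$ and $K$ is large, it follows that on all of $\mathcal R$
$$\gamma+dd^c(\varphi+H)\geq-\e\omega,\qquad 0\leq H-k\circ r\leq1.$$
We also require $\delta\eta\leq\e\omega$, so that $\varphi+b$ is $(\gamma+\e\omega)$-psh.

Define $\Psi$ on $\mathcal R$ as the regularized maximum $\varphi+b+\chi(H-b)$, and elsewhere as $\varphi+b$. It is $(\gamma+\e\omega)$-psh, it restricts to $g$, and
$$\Psi=\varphi+\max(k\circ r,\delta\ell)+O(1)\leq\varphi+O(1).$$
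The derivatives of $H$ enter only where $H\geq b-1$, and those of $b$ only where $b\geq H-1$. In both cases they are bounded by a power of $e^{-\Psi}$. It remains to see that the singularities of $\Psi$ are analytic.

\emph{Singularities.} Work in a chart with a holomorphic projection $p$ onto $Z$. Write $\varphi=c\log|J|+O(1)$ and $g=c\log|I|+O(1)$ with ideals $J,I$ and the same $c$. The ideal $I^{1/\kappa}$ lies in the integral closure of $(J|_Z)^{1+1/\kappa}$. By the Brian\c{c}on--Skoda theorem, $I^{Q-1}\subset(J|_Z)^Q$ for $Q=(m+1)/\kappa+1$. So generators of $I^Q$ extend to elements of $J^Q\cdot p^*I$. Let $\tilde g$ be $c/Q$ times the logarithm of the norm of these extensions. Then
$$\tilde g|_Z=g+O(1),\qquad \tilde g\leq\varphi+Q^{-1}g\circ p+O(1).$$

On $\{g\circ p\geq(c/Q)\ell+K_1\}$, with $K_1$ large, the Lipschitz property of the generators gives $\tilde g=g\circ r+O(1)$ and $\varphi=\varphi\circ r+O(1)$. Hence $\tilde g=\varphi+k\circ r+O(1)$ there. On the complement, $g\circ r\leq(c/Q)\ell+O(1)$ as well. So for small $\delta$, both $\tilde g$ and $\varphi+k\circ r$ are at most $\varphi+\delta\ell+O(1)$ there. Thus $\Psi=\max(\tilde g,\varphi+\delta\ell)+O(1)$, which has analytic singularities.
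\end{proof}

\subsection{A differential inequality}
Fix $\theta$ and $\sigma$. For $a\geq0$ put
$$\theta_a=\theta-a\eta,\qquad \mathcal Q_a=\{\psi\mid \psi\text{ is $\theta_a$-psh},\ \psi+a\ell\leq\sigma+O(1)\}.$$
Let $D_a(f)$ be the set of points at which an element of $\mathcal Q_a$ lying below $f$ touches $f$. Put
$$I_a(f)=\int_{D_a(f)}(\theta_a+dd^cf)^m,\qquad \lambda(a)=\inf_fI_a(f).$$
Then $\lambda(0)=\lambda(\theta,\sigma)$. Integration against a Gauduchon metric shows that $\mathcal Q_a=\emptyset$, and so $\lambda(a)=0$, for large $a$. By compactness and Hartogs' lemma, $\{(a,x)\mid x\in D_a(f)\}$ is closed. By Fatou's lemma, $I_a(f)$ and $\lambda(a)$ are therefore upper semicontinuous in $a$.

If $\mathcal Q_a\ne\emptyset$, it has a largest nonpositive element $V_a$, since it is stable under maxima and limits.

\begin{proposition}\label{dini}
Suppose $\mathcal Q_a\neq\emptyset$. If $\nu(V_a,Z)>0$, put $\Lambda=0$. Otherwise let $\varphi\geq V_a-O(1)$ have analytic singularities, and put $\Lambda=\lambda(\theta_a|_Z,\varphi|_Z)$. Then
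$$\limsup_{\delta\downarrow0}\frac{\lambda(a)-\lambda(a+\delta)}{\delta}\leq m\Lambda.$$
\end{proposition}
\begin{proof}
\emph{Step 1: a family of obstacles.} For smooth $f,h$ and $0<\delta\leq1$, put
$$u=f-h+\delta\ell+T,\qquad F_T=h-T+\chi(u).$$
The function $F_T$ is smooth and equals $h-T$ near $Z$. As $T\to\infty$ it decreases to $f+\delta\ell$, and near each point outside $Z$ it is eventually equal to this limit. We have $\theta_a+dd^cF_T=B+\chi''(u)\,du\wedge d^cu$, where
$$B=(1-\chi'(u))(\theta_a+dd^ch)+\chi'(u)(\theta_{a+\delta}+dd^cf)$$
is bounded uniformly in $T$.

Suppose $x\notin Z$ lies in $D_a(F_T)$ for arbitrarily large $T$. A limit $\psi$ of the touching functions satisfies $\psi\leq f+\delta\ell$, with equality at $x$. Then $\psi-\delta\ell\in\mathcal Q_{a+\delta}$, so $x\in D_{a+\delta}(f)$. Fatou's lemma gives
\begin{equation}\label{neck}
\limsup_{T\to\infty}I_a(F_T)\leq I_{a+\delta}(f)+\limsup_{T\to\infty}R_T,\qquad
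R_T=m\int_{D_a(F_T)}\chi''(u)\,du\wedge d^cu\wedge B^{m-1}.
\end{equation}

The support of $\chi''(u)$ lies in $\{|\ell+T/\delta|\leq C/\delta\}$. The volume of this set tends to $0$, and the integral of $|d\ell|^2$ over it is $O(1/\delta)$. Hence $\limsup R_T\leq C(f,h)\delta$. Let $\delta\to0$ in \eqref{neck} and use upper semicontinuity. Since constants do not affect $I_a$, we obtain:
\begin{equation}\label{free}
\text{for all $a$ and $h$,}\qquad \lambda(a)=\inf\{I_a(f)\mid f=h\text{ near }Z\}.
\end{equation}

\emph{Step 2: contact points near $Z$.} Fix $h$. Let $D_Z$ be the contact set of $h|_Z$ for $(\theta_a|_Z,\varphi|_Z)$, or the empty set if $\nu(V_a,Z)>0$. Let $U\subset Y$ be an open set containing $D_Z$. We claim that for all small $\delta$, every $f$ equal to $h$ near $Z$, and all $T\geq T_0(\delta,f)$,
\begin{equation}\label{claim}
D_a(F_T)\cap\{|u|\leq1\}\subset U.
\end{equation}

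Otherwise there are $\delta_j\to0$, functions $f_j$, numbers $T_j$ as large as we wish, and $\psi_j\in\mathcal Q_a$ touching $F_{T_j}$ from below at points $x_j\notin U$ with $|u(x_j)|\leq1$. We may assume $x_j\to y\in Z\setminus U$. Put $t_j=-\ell(x_j)$. Take $T_j$ so large that $T_j\geq j+\sup|f_j|$ and $f_j=h$ on $\{\ell\leq j-t_j\}$. Then $\delta_jt_j=T_j+O(1)$. The functions $v_j=\psi_j+T_j-\chi(u(x_j))$ satisfy
\begin{equation}\label{vj}
v_j(x_j)=h(x_j),\qquad v_j\leq h+\delta_j\max(\ell+t_j,0)\quad\text{on }\{\ell\leq j-t_j\}.
\end{equation}

In a chart $(z_1,z')$ with $Z=\{z_1=0\}$, put $\tilde v_j(w,z')=v_j(e^{-t_j}w,z')$. These functions are psh with respect to forms converging to the pull-back of $\theta_a|_Z$. They are locally uniformly bounded above for $w\in\C$. After passing to a subsequence, they converge in $L^1_{\rm loc}$ or tend to $-\infty$ in each of finitely many charts. The limit is at most $h(0,z')$, so it is independent of $w$.

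The rescaled transition maps converge to those of the normal bundle, so the limits define one function $g$ on $Z$. Hartogs' lemma and \eqref{vj} give $g(y)=h(y)$. As $Z$ is connected, $g$ is $\theta_a|_Z$-psh, and $g\leq h$.

If $\nu(V_a,Z)>0$, every $\tilde v_j$ has Lelong number at least $\nu(V_a,Z)$ along $\{w=0\}$. So does the limit, which is impossible because it is independent of $w$.

In the other case we show that $g\leq\varphi|_Z+O(1)$. Since $\psi_j\leq V_a+\sup\psi_j$, we have $v_j\leq\varphi+O(\delta_jt_j)$. If locally $\varphi=c\log|J|+O(1)$, then for $|w|\leq1$
$$\tilde v_j(w,z')\leq\max(\varphi(0,z'),-ct_j)+o(t_j).$$
On a log resolution of $\varphi|_Z$, let $\{\zeta=0\}$ be the equation, near a general point, of a divisor along which $\varphi|_Z$ has multiplicity $\mu>0$. Then $\tilde v_j\leq-(c-o(1))t_j$ where $\log|\zeta|\leq-ct_j/\mu$, while $\tilde v_j\leq C$ throughout the chart. The three circles theorem gives $\tilde v_j\leq(\mu-o(1))\log|\zeta|+C$ for larger $|\zeta|$. In the limit $g\leq\mu\log|\zeta|+C$, as required. Thus $y\in D_Z$, a contradiction. This proves \eqref{claim}.

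\emph{Step 3: the mass near $Z$.} Let $f=h$ near $Z$ and put $\gamma=\theta_a+dd^ch$. For large $T$ we have $u=\delta\ell+T$ and $B=\gamma+O(\delta)$ on the support of $\chi''(u)$, with a constant independent of $f$. The positive currents
$$\chi''(u)\,du\wedge d^cu=dd^c\chi(\delta\ell+T)+\delta\chi'(\delta\ell+T)\eta$$
converge to $\delta[Z]$. Since $\ker\partial\ell$ tends to $TZ$, the ratio of $d\ell\wedge d^c\ell\wedge\gamma^{m-1}$ to $d\ell\wedge d^c\ell\wedge\omega^{m-1}$ extends continuously to $Z$, with value $\gamma|_Z^{m-1}/\omega|_Z^{m-1}$. So \eqref{claim} gives
$$\limsup_{T\to\infty}R_T\leq m\delta\int_{Z\cap\overline U}\bigl|\gamma|_Z^{m-1}\bigr|+C\delta^2.$$
Insert this in \eqref{neck}, and take the infimum over $f$ using \eqref{free} at $a+\delta$. Divide by $\delta$ and let $\delta\to0$. Finally shrink $U$ to $D_Z$ and take the infimum over $h$.
\end{proof}

\section{Generalized Okounkov bodies on complex manifolds}

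\subsection{Definition and the volume inequalities}
Let $Y=Y_0\supset\dots\supset Y_m$ be a flag, and use the notation of Section \ref{hyp} with $Z=Y_1$. For $\psi$ with analytic singularities define inductively
$$\nu_1(\psi)=\nu(\psi,Z),\qquad \nu(\psi)=\bigl(\nu_1(\psi),\ \nu((\psi-\nu_1(\psi)\ell)|_Z)\bigr).$$
Take coordinates at $Y_m$ with $Y_i=\{z_1=\dots=z_i=0\}$. If $\psi=c\log|f|+O(1)$, then $\nu(\psi)$ is $c$ times the lexicographically smallest exponent occurring in $f$. That monomial dominates near $\log|z|=-t$, where $t=(\tau^m,\dots,\tau^2,\tau)$ and $\tau\to\infty$. Precisely, there is $C$ such that for each $R$ and all large $\tau$,
\begin{equation}\label{monomial}
\bigl|\psi-\langle\nu(\psi),\log|z|\rangle\bigr|\leq C\quad\text{on }A_R=\{|\log|z_i|+t_i|<R\text{ for all }i\}.
\end{equation}

The map $\nu$ is additive, so $\Delta(\theta)$ is convex. Integration against a Gauduchon metric on each $Y_i$ bounds $\nu_1,\nu_2,\dots$ in turn, so $\Delta(\theta)$ is compact. A quasi-psh function with the singularities of the ideal of $Y_i$ has $\nu=e_i$, the $i$-th basis vector. If $\theta$ is big, small multiples of these functions can be added to $\psi_0$, so $\Delta(\theta)$ has nonempty interior.

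\begin{proposition}\label{induction}
Let $\theta$ be any smooth real $(1,1)$-form on $Y$, let $\sigma$ have analytic singularities, and let $0<\e<1$. Let $\Gamma_\e(\theta,\sigma)$ be the closure of the set of $\nu(\psi)$, for $\psi$ tame, $(\theta+\e\omega)$-psh and at most $(1-\e)\sigma+O(1)$. Then
$$m!\,\vol_{\R^m}(\Gamma_\e(\theta,\sigma))\geq\lambda(\theta,\sigma).$$
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=0$ both sides are $1$. Put $\Gamma=\Gamma_\e(\theta,\sigma)$ and $M(a)=m!\,\vol_{\R^m}(\Gamma\cap\{x_1\leq a\})$.

Suppose $\mathcal Q_a\ne\emptyset$ and $\nu(V_a,Z)=0$. By Theorem \ref{reg} and \eqref{lelong}, there is a tame $(\theta_a+\frac\e4\omega)$-psh function $\varphi$ with
$$V_a\leq\varphi+O(1),\qquad \varphi+a\ell\leq(1-\e)\sigma+O(1).$$
The first inequality shows that $\varphi|_Z\not\equiv-\infty$.

Let $\kappa>0$ be a small rational number, and let $g$ be any function admitted in the definition of $\Gamma'=\Gamma_\kappa(\theta_a|_Z,\varphi|_Z)$. Then $g+2\kappa\varphi|_Z$ is tame, $(\theta_a+\frac\e4\omega)$-psh on $Z$, and at most $(1+\kappa)\varphi|_Z+O(1)$. Lemma \ref{extension} extends it to a tame $(\theta_a+\frac\e2\omega)$-psh function $\Psi\leq\varphi+O(1)$.

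If $\delta\eta\leq\frac\e2\omega$, then $\Psi+b\ell$ is admitted in the definition of $\Gamma$ for every rational $b\in[a,a+\delta]$. Therefore
$$\Gamma\supset[a,a+\delta]\times\bigl(\Gamma'+2\kappa\,\nu(\varphi|_Z)\bigr).$$
The induction hypothesis gives $M(a+\delta)-M(a)\geq m\delta\,\lambda(\theta_a|_Z,\varphi|_Z)$.

Fix $\e'>0$ and put $\Theta(a)=\lambda(a)+M(a)+\e'a$. By Proposition \ref{dini} and the preceding inequality, for every $a\geq0$ we have $\Theta(a+\delta)\geq\Theta(a)$ for all small $\delta>0$. This includes the cases $\mathcal Q_a=\emptyset$ and $\nu(V_a,Z)>0$, in which it is enough that $M$ is nondecreasing.

Choose $A$ with $\mathcal Q_A=\emptyset$. As $\Theta$ is upper semicontinuous, the set $\{a\in[0,A]\mid\Theta(a)\geq\Theta(0)\}$ is closed, and its largest element must be $A$. Hence $\lambda(0)\leq M(A)+\e'A$. Let $\e'\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{guanli}]
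We may assume $Y_0=X$, and take $c_0$ and $\e$ rational. If $\psi$ is $(\theta+\e\omega)$-psh, then $(c_0\psi+\e\psi_0)/(c_0+\e)$ is $\theta$-psh. So $\Delta(\theta)$ contains a translate of $\frac{c_0}{c_0+\e}\Gamma_\e(\theta,0)$. Letting $\e\to0$, Proposition \ref{induction} and Lemma \ref{envelope} give the lower bound.

For the upper bound, take $\theta$-psh functions $\psi_1,\dots,\psi_k$ with analytic singularities such that the convex hull $Q$ of the $\nu(\psi_j)$ has nonempty interior. Let $Q'$ be a convex body in the interior of $Q$, and let $h_Q,h_{Q'}$ be the support functions. With $t$ as in \eqref{monomial}, put
$$u=\max_j\bigl(\psi_j+\langle\nu(\psi_j),t\rangle\bigr),\qquad \zeta_i=e^{t_i}z_i.$$
For a fixed large $K$, the function $w=u+K|z|^2$ is psh near $Y_n$. For large $\tau$ it satisfies $|w-h_Q(\log|\zeta|)|\leq C$ on $A_{R+1}$, with $C$ independent of $R$.

For $R$ large, the set $\{w<h_{Q'}(\log|\zeta|)+C+1\}$ is relatively compact in $A_R$ and contains the unit torus. The Monge--Amp\`ere measure of $h_{Q'}(\log|\zeta|)$ lies on this torus and has mass $n!\vol_{\R^n}(Q')$. The Bedford--Taylor comparison principle gives
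$$\int_{A_R}(dd^cw)^n\geq n!\,\vol_{\R^n}(Q').$$
In the coordinates $\zeta$, the form $Kdd^c|z|^2-\theta$ tends to $0$ as $\tau\to\infty$. By the Chern--Levine--Nirenberg inequalities, the same lower bound holds up to $o(1)$ for $\int_{A_R}(\theta+dd^cu)^n$.

Taking the maximum of $u$ and a very negative function with minimal singularities does not change $u$ on $A_R$. Thus $v_+(\theta)\geq n!\vol_{\R^n}(Q')$. Such bodies $Q'$ exhaust the interior of $\Delta(\theta)$, which proves the theorem. The corollary follows from Lemma \ref{conserve}.
\end{proof}

\subsection{Generalized Okounkov bodies on complex surfaces}
Let $X$ be a compact complex surface. We work with forms modulo $dd^cC^\infty$, represent divisors by curvature forms, and write $\theta\cdot D=\int_D\theta$. A form $\theta$ is \emph{nef} if $\theta+\e\omega$ has a Hermitian representative for all $\e>0$. For big $\theta$, let $V$ have minimal singularities and put
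$$N(\theta)=\sum_D\nu(V,D)D,\qquad P(\theta)=\theta-N(\theta).$$
The sum is finite because $V\geq\psi_0-O(1)$.

\begin{lem}\label{zariski}
The form $P(\theta)$ is big and nef, and has degree $0$ on each component of $N(\theta)$. These components have negative definite intersection matrix. Moreover, $N(\theta)$ is a limit of effective $\mathbb Q$-divisors $E$, supported on a fixed curve, such that $\theta-E$ has a Hermitian representative.
\end{lem}
\begin{proof}
Write $P,N$ for $P(\theta),N(\theta)$. Apply Theorem \ref{reg} to $(1-\e)V+\e\psi_0$, keeping strict positivity, and subtract the divisorial part $E$. The remaining poles are isolated and are removed by local maxima. A second application of Theorem \ref{reg} gives a Hermitian representative of $\theta-E$. We have $E\geq N$ and $E\to N$ as $\e\to0$, so $P$ is big and nef.

Conversely, if $E\geq0$ and $\theta-E$ is big and nef, convex combinations give $(\theta-E)$-psh functions with arbitrarily small Lelong numbers. Hence $N\leq E$. It follows that $P$ and $N$ commute with pull-back by blow-ups.

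Suppose $P\cdot D>0$ for a component $D$ of $N$. After blowing up, $D$ is smooth. For small $\delta>0$ the form $P+\delta D$ has positive degree on $D$. So it has a smooth strictly psh potential $u$ near $D$, obtained by extending one from $D$ and adding a large multiple of $|s_D|^2$. If $v$ is smooth and $(P+\e\omega)$-psh, the regularized maximum of $u-K$ and $v+\delta\log|s_D|$ is, for large $K$, a global smooth $(P+\delta D+\e\omega)$-psh function. Thus $P+\delta D$ is big and nef, and $N\leq N-\delta D$, which is absurd.

Finally write $P=A+F$ with $A$ Hermitian and $F\geq0$. Let $F'$ be the part of $F$ supported on $N$. Then $F'\cdot D\leq F\cdot D<0$ for each component $D$ of $N$. A symmetric matrix with nonnegative off-diagonal entries which sends a positive vector to a negative one is negative definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
With Lemma \ref{zariski} we can follow the method of \cite{LM,KLM,Den}. Let $a=\nu(V,C)$, and let $b>a$ be the supremum of the Lelong numbers of $\theta$-psh functions along $C$. For $a<t<b$, convex combinations show that $\theta-tC$ is big and that $C$ is not a component of $N_t=N(\theta-tC)$. The coefficients of $N_t$ are convex in $t$, hence continuous. Put
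$$f(t)=\operatorname{ord}_x(N_t|_C),\qquad g(t)=f(t)+P(\theta-tC)\cdot C.$$

If $\nu_1(\psi)=t$, subtracting $tC+N_t$ and restricting to $C$ gives $f(t)\leq\nu_2(\psi)\leq g(t)$. Conversely, let $t$ be rational and write $\theta-tC=A+E$, with $A$ Hermitian and $E$ close to $N_t$. For rational $0\leq y<A\cdot C$, there is a tame strictly $A$-psh function on $C$ with Lelong number $y$ at $x$. Extend it by Lemma \ref{extension} with $\varphi=0$, add a potential of $tC+E$, and let $E\to N_t$. This shows that $\Delta(\theta)$ is the closure of
$$\{(t,y)\mid a<t<b,\ f(t)\leq y\leq g(t)\}.$$

For $t<t'$ we have $N_t\leq N_{t'}+(t'-t)C$, and therefore $N_t\leq N_{t'}$. By negative definiteness, $N_t$ has at most $\rho(X)$ components. So $(a,b)$ splits into at most $\rho(X)+1$ intervals on which the support is constant. On each of them, the equations $(\theta-tC-N_t)\cdot D=0$ determine $N_t$ as an affine function of $t$. This gives the bound on the number of vertices. The area formula is Corollary \ref{guanli}, since $d\theta\wedge d^c\theta=0$ on a surface.
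\end{proof}

\subsection{Dependence of the volume on the flag}

\begin{proof}[Proof of Theorem \ref{range}]
We may assume $n\geq2$. Bounded $\theta$-psh functions are decreasing limits of smooth strictly $\theta$-psh ones \cite{Dem}, and the masses converge. The masses of the smooth ones form an interval. Since $\Delta(\theta)$ depends only on $\theta$ modulo $dd^cC^\infty$, it is enough to approximate $\int_X\theta^n$.

We choose parameters in the order $\e,\kappa,L,r,d$. Here $\e$ (rational), $\kappa$ and $r$ are small, $L$ is large, and $d$ is a large, sufficiently divisible integer. The symbol $o(1)$ refers to $d\to\infty$.

\medskip\emph{Step 1: packing by balls.} Choose $g>0$ with $dd^c(g\theta^{n-1})=0$ \cite{Gau}. By Vitali's theorem there are finitely many disjoint closed coordinate balls $B_j=\{|z|^2\leq b_j\}$, with $b_j\in\mathbb Q$, whose complement has volume less than $\e$. We may require that on $B_j$ the function $g$ varies by a factor less than $1+\e$, and that
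$$(1-\e)\beta<\theta<(1+\e)\beta,\qquad \beta=\tfrac12dd^c|z|^2.$$
After a small displacement, the centres $p_j$ lie on a smooth connected compact curve $\Sigma$. As $\int_{B_j}\beta^n=b_j^n$, we have
$$\mu:=\sum b_j^n=\int_X\theta^n+O(\e).$$

Suppose a $\theta$-psh function $\psi$ has Lelong number at least $tb_j$ at each $p_j$. Lelong's inequality for $(1+\e)\beta+dd^c\psi$ gives
$$\int_{B_j}(\theta+dd^c\psi)\wedge\beta^{n-1}\geq(t-2\e)b_j^n.$$
On the other hand, $\int_X(\theta+dd^c\psi)\wedge g\theta^{n-1}=\int_Xg\theta^n$. So there is $t_0=1+O(\e)$ such that
\begin{equation}\label{nopoles}
\text{no $\theta$-psh function has Lelong number at least $t_0b_j$ at every $p_j$.}
\end{equation}
The function $\varphi_0$ equal to $\frac{b_j}2\log(|z|^2/b_j)+\frac12(b_j-|z|^2)$ on $B_j$, and to $0$ elsewhere, is $(1-\e)^{-1}\theta$-psh.

Fix $x\in\Sigma\setminus\{p_j\}$, and solve $dd^ch=\mu\delta_x-\sum b_j^n\delta_{p_j}$ on $\Sigma$. Choose coordinates $\zeta$ at $p_j$ in which $\Sigma$ is the $\zeta_1$-axis and $h=-b_j^n\log|\zeta_1|$. Now replace $h$ by $h-L$ and $\zeta$ by $e^{L/b_j^n}\zeta$, which preserves this formula. Write $\|\zeta\|=\max|\zeta_i|$.

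On a neighbourhood of $p_j$ independent of $L$, replace $(1+\e)\varphi_0$ by its maximum with $b_j(\log^+\|\zeta\|-L/b_j^n)-K_0$, where $K_0$ is large and independent of $L$. For large $L$ we obtain a continuous $(1+3\e)\theta$-psh function $\varphi_1$ on $X$ such that, with constants $c_j$,
$$\varphi_1=b_j\log^+\|\zeta\|+c_j\quad\text{on }\{\|\zeta\|<9\}.$$

\emph{Step 2: a perturbation of the curve.} Near $p_j$ put $D=db_j\in\mathbb N$ and
$$T_j(\xi)=(0,\xi^{1-D},\xi^{1-D^2},\dots,\xi^{1-D^{n-1}}).$$
We glue the model curves $\xi\mapsto(\xi,0)+T_j(\xi)$ to $\Sigma$ by solving a nonlinear Cousin problem, in the manner of \cite{DF}.

The open curve $\Sigma\setminus\{p_j\}$ has a Stein neighbourhood \cite{Siu}. Along it $TX$ has a holomorphic frame whose first vector is tangent to $\Sigma$. Extend the frame to vector fields and compose their flows. This gives a holomorphic map $\mathcal E(\xi,v)$, defined for small $v\in\C^n$, with $\mathcal E(\xi,0)=\xi$ and invertible derivative in $v$.

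Let $\Sigma'=\{h<-\kappa\}$ and $\mathcal A_j=\{1/8<|\zeta_1|<8\}\subset\Sigma$. On $\Sigma'\cap\mathcal A_j$ the function $T_j$ is $O(e^{-cd})$ for some $c>0$. We seek bounded holomorphic maps $v:\Sigma'\to\C^n$ and $u_j:\mathcal A_j\to\C^n$ with
$$\zeta\bigl(\mathcal E(\xi,v(\xi))\bigr)-(\xi,0)-u_j(\xi)=T_j(\xi)\quad\text{on }\Sigma'\cap\mathcal A_j.$$
The left side is a holomorphic map between Banach spaces. Its derivative at $0$ is $(M_jv-u_j)_j$, where $M_j$ is holomorphic and invertible near $\overline{\mathcal A_j}$. This derivative is onto, because the additive Cousin problem on the bordered Riemann surface $\Sigma'\cup\bigcup\mathcal A_j$ is solvable with sup-norm bounds. The surjective implicit function theorem gives a solution of size $O(e^{-cd})$.

For small $r$, independent of $d$, the map $(\xi,z')\mapsto\mathcal E(\xi,v(\xi)+(0,z'))$ gives coordinates on a tube
$$\mathcal T=\{h(\xi)<-2\kappa,\ |z'|<r\},\qquad z'=(z_2,\dots,z_n).$$
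On $\mathcal T$ define the psh function
$$\tau=\tfrac1d\log\bigl(|z'|+e^{d^nh(\xi)}\bigr).$$
It is $o(1)$ where $|z'|\geq r/2$. In estimates we set $\tau=0$ outside $\mathcal T$. Its only pole is $x_d=(x,0)$. If $z_1$ is a coordinate on $\Sigma$ at $x$, then near $x_d$
$$\tau=\tfrac1d\log(|z'|+|z_1|^W)+O(1),\qquad W=d^n\mu\in\mathbb N.$$

\emph{Step 3: the model at the ends of the tube.} Consider the polynomial map
$$G(\zeta)=\bigl(\zeta_1^{D-1}\zeta_2-1,\ \zeta_1^{D-1}\zeta_3-\zeta_2^D,\ \dots,\ \zeta_1^{D-1}\zeta_n-\zeta_{n-1}^D,\ \zeta_n^D\bigr).$$
It has $n$ components and no zero in $\C^n$. (Polynomial maps are used to build Green functions with a single pole in \cite{CG}.) On $U_j=\{|\zeta_1|>1/4,\ \|\zeta\|<4\}$ define coordinates $\tilde\zeta=\zeta+O(e^{-cd})$ by $\zeta=\tilde\zeta+u_j(\tilde\zeta_1)$. In these coordinates $\{z'=0\}$ is exactly the model curve. Put $\Psi_j=\frac1d\log|G(\tilde\zeta)|$. We claim that, uniformly,
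\begin{equation}\label{model}
\Psi_j=b_j\log^+\|\zeta\|+\tau+o(1)\quad\text{on }U_j\cap\bigl(\{|\zeta_1|\leq\tfrac12\}\cup\{\|\zeta\|\geq2\}\bigr).
\end{equation}

We drop the tildes in the verification. If $|\zeta_1|\leq1/2$, the terms containing $\zeta_1^{D-1}$ are negligible, and \eqref{model} is clear. Let $\|\zeta\|\geq2$. If $|\zeta_1|^{D-1}\leq\frac12\|\zeta\|^{D-1}$, the point is outside $\mathcal T$, and $\|\zeta\|=|\zeta_i|$ for some $i\geq2$. The component containing $\zeta_i^D$ shows that $|G|$ is comparable to $\|\zeta\|^D$.

In the remaining case $|\zeta_1|^D$ is comparable to $\|\zeta\|^D$. Put $w=1/\zeta_1$ and $y_i=\zeta_i/\zeta_1$. Then $|w|\leq2/3$, $|y_i|^{D-1}\leq2$, and
$$\zeta_1^{-D}G=(y_2-w^D,\ y_3-y_2^D,\ \dots,\ y_n-y_{n-1}^D,\ y_n^D).$$
Since $y\mapsto y^D$ is $2D$-Lipschitz in this range, the norm of this vector is comparable, up to a power of $D$, to
$$\sum_{i\geq2}|y_i-w^{D^{i-1}}|+|w|^{D^n}.$$
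The latter is comparable to $|z'|+e^{d^nh}$ in $\mathcal T$ and to $1$ outside $\mathcal T$. This proves \eqref{model}.

\medskip\emph{Step 4: a simplex inside the body.} Cover $X$ by the sets $U_j$, the set $U'=\mathcal T\setminus\bigcup_j\{\|\zeta\|\leq2\}$, and the complement $U''$ of
$$\{h\leq-2\kappa,\ |z'|\leq r/2\}\ \cup\ \bigcup_j\{|\zeta_1|\geq\tfrac12,\ \|\zeta\|\leq3\}.$$
On these sets take the functions $\Psi_j+c_j$, $\varphi_1+\tau$ and $\varphi_1$ respectively. They are $(1+3\e)\theta$-psh, and by \eqref{model} they differ by at most $\delta_d=o(1)$ on overlaps.

Choose cut-off functions supported in these sets, equal to $1$ on a smaller cover, and bounded in $C^2$ independently of $d$. Add $2\delta_d$ times its cut-off to each function and take the maximum. For large $d$ the result is a global $(1+4\e)\theta$-psh function $\Phi$. It is locally bounded outside $x_d$ and equals $\tau+O(1)$ near $x_d$.

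Blow up $x_d$, and then $W-1$ more times the point over it on the strict transform of $\{z'=0\}$. The last exceptional divisor $Y_1\simeq\PP^{n-1}$ is $\{z_1=0\}$ in the chart $(z_1,y)$, where now $y=z'/z_1^W$. Complete it to a flag by the linear subspaces $\{y_2=\dots=y_i=0\}$. Let $S$ be the simplex
$$S=\{\nu\in\R^n_{\geq0}\mid \nu_1\leq W/d,\ \ \nu_2+\dots+\nu_n\leq\nu_1/W\}.$$
Then $n!\vol_{\R^n}(S)=W/d^n=\mu$.

For $f=z_1^W,z_2,\dots,z_n$, replace $(1+\e)\Phi$ near $x_d$ by its maximum with $\frac1d\log|f|-K$, where $K$ is large. The vectors $\nu$ of these functions are the nonzero vertices of $S$, and constants give the origin. Hence
\begin{equation}\label{inner}
\Delta(\theta)\supset(1+\e)^{-1}(1+4\e)^{-1}S.
\end{equation}

\emph{Step 5: a simplex containing the body.} Put $t_1=t_0+\e$. We show that $\Delta(\theta)\subset t_1S$. With \eqref{inner} this completes the proof.

Let $\psi$ be admitted in the definition of $\Delta(\theta)$. View it as a function on $X$ with $\sup\psi=0$, and write $\nu=\nu(\psi)$. We have $\psi\leq\nu_1\log|z_1|+O(1)$ for $|y|\leq1$. The maximum principle in $z_1$ gives
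\begin{equation}\label{weight}
\psi\leq\nu_1\max(\log|z_1|,W^{-1}\log|z'|)+O(1)\quad\text{near }x_d.
\end{equation}
So $(\psi-\nu_1\log|z_1|)|_{Y_1}$ is psh on $\C^{n-1}$ and at most $(\nu_1/W)\log^+|y|+O(1)$. Its supremum on a torus is convex in the logarithms of the radii. It therefore grows by at most $R\nu_1/W$ when all radii are multiplied by $e^R$. By \eqref{monomial}, $\nu_2+\dots+\nu_n\leq\nu_1/W$.

It remains to exclude $\nu_1\geq t_1W/d$. Assume this inequality. The function
$$\tau'=\max\bigl(\tfrac1d\log(|z'|/r),\ d^{n-1}(h+2\kappa)\bigr)$$
vanishes on $\partial\mathcal T$. It is maximal outside $x_d$, being locally a multiple of the logarithm of a norm of $n$ holomorphic functions. The tube lies in a fixed compact subset of a Stein manifold, so $\psi$ becomes psh there after adding a fixed bounded function. By \eqref{weight} and the maximum principle,
\begin{equation}\label{schwarz}
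\psi\leq t_1\tau'+C\quad\text{on }\mathcal T,\qquad C\text{ independent of $d$ and $\psi$}.
\end{equation}

Fix $j$. With the coordinate $z$ of Step 1, the function $\tilde\psi=\psi+|z|^2$ is psh on $B_j$. Let $M(s)=\sup_{\|\zeta\|\leq e^s}\tilde\psi$. This is a convex function, and $M(0)$ is bounded below independently of $d$ and $\psi$ by compactness. Put
$$M_1=M(\log2+\kappa),\qquad h_0=\min_jb_j^n\log\tfrac32,\qquad t'=t_1(1-3\kappa/h_0).$$

For small $r$, a fibre $\{\xi=\text{const}\}$ of $\mathcal T$ meeting $\{\|\zeta\|=2\}$ lies in $\{\|\zeta\|\leq2e^\kappa\}$ and has $h(\xi)\leq-h_0$. On this fibre $\tilde\psi\leq M_1$. On its central ball $\{|z'|\leq re^{d^n(h+2\kappa)}\}$, inequality \eqref{schwarz} gives, for large $d$,
$$\tilde\psi\leq t_1d^{n-1}(h+2\kappa)+C\leq M_1+t'd^{n-1}h.$$
The three spheres theorem interpolates between these two radii. As $t'<t_1$, it yields
\begin{equation}\label{outer}
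\tilde\psi\leq M_1+t'\tau+o(1)\quad\text{on }\{\|\zeta\|=2\}.
\end{equation}

The function $\Psi_j$ is maximal for the same reason as $\tau'$. So $\tilde\psi+\kappa\log|\zeta_1|-t'\Psi_j$ attains its maximum over $\{|\zeta_1|\geq\frac12,\ \|\zeta\|\leq2\}$ on the boundary. At some point of the unit torus its value is at least $M(0)-o(1)$, since $|G|$ is bounded there. By \eqref{model} and \eqref{outer}, on $\{\|\zeta\|=2\}$ it is at most
$$M_1-(t'b_j-\kappa)\log2+o(1).$$
By \eqref{model} and the convexity of $M$, on $\{|\zeta_1|=\frac12\}$ it is at most
$$\max\bigl(M(0),\,M_1-t'b_j\log2\bigr)-\kappa\log2+o(1).$$
In either case, for small $\kappa$ and large $d$,
$$M(\log2+\kappa)-M(0)\geq(t'b_j-\kappa)\log2-o(1)\geq t_0b_j(\log2+\kappa).$$

Thus $M$ has slope at least $t_0b_j$ for $s\geq1$. It follows that $\psi\leq t_0b_j\log|z|+C$ on $B_j\setminus\{\|\zeta\|<e\}$ for every $j$, with $C$ independent of $L$ and $d$. The removed polydiscs shrink to the points $p_j$ as $L\to\infty$. If such functions existed for arbitrarily large $L$, their limit would contradict \eqref{nopoles}. So none exists once $L$ is large.
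\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
(i) By Theorem \ref{range}, the volume is independent of the flag exactly when $v_-(\theta)=v_+(\theta)$. Chiose \cite{Chi} proved that a Hermitian form has constant total mass over its smooth strictly psh potentials if and only if it satisfies \eqref{GL}.

(ii) Xia and Zhang \cite{XZ} showed that Hermitian forms have $v_+=\infty$ on a Hopf threefold $H=(\C^3\setminus0)/\langle z\mapsto cz\rangle$, where $0<c<1$. Let
$$X=\{[z:t]\in\PP^4\mid z\in\C^3\setminus0,\ t\in\C^2\setminus0\}\big/\langle[z:t]\mapsto[cz:t]\rangle.$$
The map $f=[t]:X\to\PP^1$ is a fibre bundle with fibre $H$, so $X$ is compact.

Take finitely many points of $X$ with distinct images in $\PP^2\times\PP^1$. Interpolate lifts of them by general polynomial maps $z(\xi),t(\xi)$ of the same large degree. A dimension count shows that neither map has a zero and that $([z],[t])$ embeds $\PP^1$ in $\PP^2\times\PP^1$. So $X$ has enough curves.

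Identify $H$ with a fibre, and write $dd^c\ell=[H]-\eta$ with $\eta=f^*\omega_{FS}$. Let $u$ be smooth on $H$ with $\omega|_H+dd^cu>0$. Extend it to a strictly $\omega$-psh function $\tilde u$ near $H$. For large $K$, the function $\max(\tilde u,\ell+K)$ extends by $\ell+K$ to a bounded $(\omega+\eta)$-psh function on $X$, equal to $\tilde u$ near $H$. Add $\max(\ell,-T)$ to it. Since $\eta+dd^c\max(\ell,-T)\to[H]$ as $T\to\infty$, we get
$$v_+(\omega+2\eta)\geq4\int_H(\omega+dd^cu)^3.$$
Hence $v_+(\omega+2\eta)=\infty$. Every Hermitian form $\theta$ dominates a positive multiple of $\omega+2\eta$, so $v_+(\theta)=\infty$. Theorem \ref{range} now gives the assertion.
\end{proof}

\end{document}
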